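\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\tn}[1]{|||#1|||_{1+a}}

\begin{document}
\title{A short proof of nonlinear Landau damping for the 2d Vlasov--Poisson
system with massless electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Huang, Nguyen and Xu on
the asymptotic stability of Penrose-stable equilibria for the $2d$
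Vlasov--Poisson system with massless electrons. It is based on second
differences along Galilean translations, and needs only Lipschitz bounds for
the characteristics.
\end{abstract}

\section{Introduction}
We consider a distribution of ions $\mathbf f(t,x,v)$, with
$(x,v)\in\R^2\times\R^2$, governed by
\[
\partial_t\mathbf f+v\cdot\nabla_x\mathbf f+E\cdot\nabla_v\mathbf f=0,\qquad
E=-\nabla_xU,\qquad -\Delta U+U=\int_{\R^2}\mathbf f\,dv-1+A(U).
\]
The choice $A(r)=r+1-e^r$ models massless electrons, and $A=0$ gives the
screened Vlasov--Poisson system. Any profile $\mu(v)$ of unit mass is a steady
state, and the perturbation $f=\mathbf f-\mu$ obeys
\begin{equation}\label{VP}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=-E\cdot\nabla_v\mu,\\
E=-\nabla_xU,\quad -\Delta U+U=\rho+A(U),\quad \rho=\int_{\R^2}f\,dv,\\
f|_{t=0}=f_0.
\end{cases}
\end{equation}
We work under the hypotheses of \cite{HNX2}.
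\begin{itemize}
\item \textit{Assumption 1} (Penrose condition). For some $c_0>0$ and all
$\tau\in\R$, $\xi\in\R^2$,
\[
\Big|1-\int_0^\infty e^{-i\tau s}\,
\frac{i\xi\cdot\widehat{\nabla\mu}(s\xi)}{1+|\xi|^2}\,ds\Big|\ge c_0 .
\]
\item \textit{Assumption 2.} $\mu\in L^1$ and
$\|\langle v\rangle^3\nabla\mu\|_{W^{2,\infty}}
+\|\langle v\rangle^7\nabla\mu\|_{W^{11,1}}\le M^*$.
\item \textit{Assumption 3.} $A\in C^3(\R)$ and
$|A(r)/r^2|+|A'(r)/r|+|A''(r)|+|A'''(r)|\le C_A$ for $0<|r|\le1$.
\end{itemize}

On the torus, nonlinear Landau damping goes back to Mouhot and Villani
\cite{MV}. On $\R^d$ with screening and $d\ge3$, Bedrossian, Masmoudi and Mouhot
\cite{BMM} obtained it in Sobolev regularity. Han-Kwan, T.~Nguyen and Rousset
\cite{HNR} then adapted the Lagrangian method of Bardos and Degond \cite{BD},
and showed that $\rho$ decays as for free transport up to a logarithm; see
\cite{Trinh} for higher derivatives. Huang, Q.-H.~Nguyen and Xu removed the
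logarithm in \cite{HNX1} and settled the critical dimension $d=2$ in
\cite{HNX2}. Related works treat two species \cite{WXX}, perturbations of vacuum
\cite{IRW,Wei}, and the unscreened system near the Poisson equilibrium
\cite{IPWW,IN}. To our knowledge, the argument of \cite{HNX2}, which rests on
\cite{HNX1}, is the only available proof of the two-dimensional theorem. Our aim
is to give a simpler one.

We use the norms of \cite{HNX2}. Fix $a\in(0,1)$ and let
$\|b\|_{\dot B^a_{p,\infty}}=\sup_{z}|z|^{-a}\|b(\cdot+z)-b\|_{L^p}$. For
$g=g(t,x)$, put
\[
\|g\|_{1+a}=\sum_{j=0,1}\sum_{p=1,\infty}\sup_{t\ge0}\,
\langle t\rangle^{2-\frac2p}\Big(\|g(t)\|_{L^p}
+\langle t\rangle^{j+a}\|\nabla^jg(t)\|_{\dot B^a_{p,\infty}}\Big).
\]
For $q=q(x,v)$, put
\begin{gather*}
\mathcal D^aq(x,v)=|q(x,v)|+\sup_z\frac{|q(x,v)-q(x-z,v)|}{|z|^a}
+\sup_z\frac{|q(x,v)-q(x,v-z)|}{|z|^a},\\
\tn{q}=\sum_{i=0,1}\sum_{p=1,\infty}
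\|\mathcal D^a\nabla^i_{x,v}q\|_{L^1_xL^p_v\cap L^1_vL^p_x}.
\end{gather*}
A \emph{solution} of \eqref{VP} is a pair $(f,U)$ such that $\rho$ and $U$ are
bounded on finite time intervals, the elliptic equation and the initial
condition hold, and $\mu+f$ is constant along the characteristics $\dot X=V$,
$\dot V=E(t,X)$. Constants depend only on $a,c_0,M^*,C_A$ unless we indicate
otherwise.

\begin{theorem}\label{main}
Under Assumptions 1--3 there are $C_0>0$ and $\varepsilon\in(0,1)$ with the
following property. If $f_0\in C^1$ and $\tn{f_0}\le\varepsilon$, then
\eqref{VP} has a global solution with $f\in C^1$ and
\[
\|\rho\|_{1+a}+\|U\|_{1+a}\le C_0\tn{f_0}.
\]
On every interval $[0,T]$ it is the only solution with
$|U|\le r_0:=\min\{1,1/(2C_A)\}$.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{HNX2}, where $f_0$ is required to be a
limit of $C_c^\infty$ functions in the norm $\tn{\cdot}$. Indeed,
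$|q(x,v)|\le\mathcal D^aq(x,v')$ for $|v-v'|\le1$, so that
$\sup|q|\lesssim\|\mathcal D^aq\|_{L^1_vL^\infty_x}$. An approximating sequence
is therefore Cauchy in $C^1$, and $f_0\in C^1$.
\end{remark}

The proof rests on an elementary identity. For $h\in\R^2$, define the Galilean
translation and its differences by
\[
q^h(t,x,v)=q(t,x+th,v+h),\qquad \delta_hq=q^h-q,\qquad
\delta_h^2q=q^h+q^{-h}-2q,
\]
also when $q$ depends only on $(t,x)$ or only on $v$. These operations and their
generator $\Gamma=t\nabla_x+\nabla_v$ commute with
$L_0=\partial_t+v\cdot\nabla_x$. Moreover,
\begin{equation}\label{leib}
\delta_h^2(pq)=p\,\delta_h^2q+q\,\delta_h^2p
+\sum_\pm\delta_{\pm h}p\;\delta_{\pm h}q .
\end{equation}
Let $L=L_0+E\cdot\nabla_v$. Applying $\delta_h^2$ to the equation
$Lf=-E\cdot\nabla\mu$, we get
\begin{equation}\label{key}
L(\delta_h^2f)=-\delta_h^2(E\cdot\nabla\mu)-R_h,\qquad
R_h=\delta_h^2E\cdot\nabla_vf+\sum_\pm\delta_{\pm h}E\cdot\delta_{\pm h}\nabla_vf .
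\end{equation}
Since $\int\delta_h^2f\,dv=\delta_h^2\rho$, this equation governs the highest
norm of $\rho$.

In \cite{HNX2}, the Lagrangian formula for $\rho$ is differentiated and then
differenced. This calls for a critical H\"older estimate on the derivatives of
the characteristics, and produces many terms. We take the differences first and
then integrate \eqref{key} along a single flow. Two terms remain. The first has
the form of the original source, and $R_h$ is bounded in absolute value, in a
norm that is Galilean invariant and does not increase along the flow. There are
two further simplifications. The linear estimate becomes a one-dimensional
convolution inequality at each dyadic frequency. Also, one global contraction
for the unknown $(1-\Delta)U$ replaces the local existence theory, the bootstrap
and the solution of the nonlinear elliptic equation.

Several ingredients come from earlier work. The equation for the density, the
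straightening of the characteristics and the dyadic decomposition of the
resolvent are from \cite{HNR,HNX1}. The comparison with free transport in
Proposition~\ref{flow}(iii) and the use of the integral \eqref{crit} are from
\cite{HNX2}. Commutation with $\Gamma$ is the basis of the vector field method
\cite{Smu,Duan}. Smoothing the datum at the scale of the increment is the usual
device of real interpolation, inversion in a convolution algebra is classical
for Volterra equations \cite{GLS}, and the exponentially weighted metric is
Bielecki's. No result of these papers is used without proof.

Section~2 reduces Theorem~\ref{main} to three propositions. Section~3 contains
the bounds on the characteristics, and Section~4 the nonlinear estimate.
Section~5 proves the two remaining propositions.

\section{Equation for the density and fixed-point argument}
The system is autonomous, so \emph{from now on we prescribe $f_0$ at $t=1$} and
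work on $t\ge1$. The weight $\langle t\rangle$ in $\|\cdot\|_{1+a}$ is then
replaced by $t$. By Sobolev embedding and integration by parts, Assumption~2
gives
\begin{equation}\label{mu}
|\nabla^j\nabla\mu(v)|\lesssim\langle v\rangle^{-3},\qquad
|\nabla^j\widehat{\nabla\mu}(\xi)|\lesssim\langle\xi\rangle^{-11},
\qquad 0\le j\le3 .
\end{equation}
Let $\cX$ be the space of continuous functions on $[1,\infty)\times\R^2$ with
finite norm
\[
\|g\|_\cX=\sup_{t\ge1}\Big(\|g(t)\|_{(t)}
+\sup_{0<|h|\le1}\frac{\|\delta_h^2g(t)\|_{(t)}}{|h|^{1+a}}\Big),
\qquad\text{where}\quad \|b\|_{(t)}=\|b\|_{L^1}+t^2\|b\|_{L^\infty}.
\]
Let $P_N$, $N\in2^{\mathbb Z}$, be the Littlewood--Paley projections. Their
symbols are $\chi(\xi/N)$, where $\chi$ is smooth, radial and supported in
$\mathcal C=\{\frac12\le|\zeta|\le2\}$.

\begin{lemma}\label{norms}
We have $\sup_t t\|\nabla g(t)\|_{(t)}\lesssim\|g\|_\cX$ and
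\[
\|g\|_\cX\sim
\sup_{t,N}\Big(\|g(t)\|_{(t)}+(1+Nt)^{1+a}\|P_Ng(t)\|_{(t)}\Big)
\sim\|g\|_{1+a}.
\]
\end{lemma}

\begin{proof}
This is the usual description of Besov norms by differences. The restriction
$|h|\le1$ is harmless, since $\|\delta_h^2g\|_{(t)}\le4\|g\|_{(t)}$. The kernel
of $P_N$ is even and has mean zero, so $P_Ng$ is an average of second
differences, and the first quantity controls the second. If the second is at
most $1$, Bernstein's inequalities give
$\|\nabla g\|_{(t)}\lesssim\sum_NN(1+Nt)^{-1-a}\lesssim t^{-1}$. Hence
$\|g(\cdot+z)-g\|_{(t)}\lesssim\min\{1,|z|/t\}\le(|z|/t)^a$. Likewise,
\[
\|\nabla g(\cdot+z)-\nabla g\|_{(t)}
\lesssim\sum_NN\min\{1,N|z|\}(Nt)^{-1-a}\lesssim|z|^at^{-1-a}.
\]
So the second quantity controls the third. The third controls the first, because
$\delta_h^2g=\int_0^1th\cdot(\nabla g(x+\theta th)-\nabla g(x-\theta th))\,d\theta$.
\end{proof}

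Our unknown is $\g=(1-\Delta)U$. Let $B$ be the kernel of $(1-\Delta)^{-1}$, so
that $\|B\|_{L^1}=1$ and $\nabla B\in L^1$. To $\g\in\cX$ we associate
$U=B*_x\g$ and $E=-\nabla U$.

\begin{lemma}\label{field}
Let $\beta=\|\g\|_\cX\le1$. Then $\|U\|_\cX\le\beta$ and
$\|A(U)\|_\cX\lesssim\beta^2$. Moreover, $E$, $\nabla E$, $\nabla^2E$ are
continuous and
\begin{equation}\label{E}
t\|E(t)\|_{(t)}+t^{1+a}\|\nabla E(t)\|_{(t)}
+t^{1+a}\|\nabla^2E(t)\|_{(t)}\lesssim\beta .
\end{equation}
\end{lemma}

\begin{proof}
The bound on $U$ is Young's inequality, and Lemma~\ref{norms} then gives
$\|\delta_hU\|_{(t)}\lesssim\beta|h|$. The bound on $A(U)$ follows, since
Taylor's formula yields
\[
|A(U)|\le C_A|U|^2,\qquad
|\delta_h^2A(U)|\le C_A\big(|U||\delta_h^2U|+|\delta_hU|^2+|\delta_{-h}U|^2\big).
\]
Finally,
$\|P_N\nabla^kE\|_{(t)}\lesssim\beta N^{k+1}(1+N^2)^{-1}(1+Nt)^{-1-a}$. The sum
over $N$ is $O(\beta t^{-1})$ for $k=0$. It is $O(\beta t^{-1-a})$ for $k=1,2$,
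because $0<k-a<2$. The series converge uniformly, which gives the continuity.
\end{proof}

Given $\g$, let $f$ solve the \emph{linear} problem $Lf=-E\cdot\nabla\mu$,
$f(1)=f_0$, and let $\rho=\int f\,dv$. Write $\rho=K\g+\cS(\g)$, where
\[
K\g(t,x)=-\int_1^t\!\!\int_{\R^2}E(s,x-(t-s)v)\cdot\nabla\mu(v)\,dv\,ds .
\]
Then $(f,U)$ solves \eqref{VP} exactly when $\g=\rho+A(U)$, that is, when
\begin{equation}\label{geq}
\g=K\g+\cS(\g)+A(U).
\end{equation}
We need three estimates. Below, $G*g(t)=\int_1^tG(t-s)*_xg(s)\,ds$.

\begin{proposition}\label{lin}
There is a kernel $G$ with $\sup_{t\ge0}\|G(t)\|_{L^1}\lesssim1$ such that, for
every $g\in\cX$, we have $G*g\in\cX$,
\[
\|G*g\|_\cX\lesssim\|g\|_\cX\qquad\text{and}\qquad(1-K)(g+G*g)=g .
\]
\end{proposition}

\begin{proposition}\label{src}
There is $\varepsilon_0\in(0,1)$ such that, if $\|\g\|_\cX\le\varepsilon_0$,
$f_0\in C^1$ and $\tn{f_0}\le1$, then $\cS(\g)\in\cX$ and
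\[
\|\cS(\g)\|_\cX\lesssim\tn{f_0}+\|\g\|_\cX^2 .
\]
\end{proposition}

\begin{proposition}\label{diff}
Let $\g$ and $f_0$ be as in Proposition~\ref{src}. Let $E'$ be a bounded field
on $[1,T]\times\R^2$, continuous in $x$, with
$\int_1^T\|E'\|_{L^\infty}dt\le D$. Suppose that $f'(1)=f_0$ and that $\mu+f'$
is constant along the characteristics of $E'$. Then $\rho'=\int f'dv$ satisfies
\[
\|\rho'(t)-\rho(t)\|_{L^\infty}\lesssim_D
\int_1^ts\,\|E'(s)-E(s)\|_{L^\infty}\,ds,\qquad 1\le t\le T .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{Existence.} Define $\mathcal J(\g)=(1+G*)\big(\cS(\g)+A(U)\big)$. By
Lemma~\ref{field} and Propositions~\ref{lin} and~\ref{src},
\[
\|\mathcal J(\g)\|_\cX\le C_1\big(\tn{f_0}+\|\g\|_\cX^2\big)
\qquad\text{if }\|\g\|_\cX\le\varepsilon_0 .
\]
Put $\varepsilon_1=2C_1\tn{f_0}$, and take $\varepsilon$ so small that
$\varepsilon_1\le\min\{\varepsilon_0,1/(2C_1),1/(4C_A)\}$. Then $\mathcal J$
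preserves $\mathcal B=\{\g\in\cX:\|\g\|_\cX\le\varepsilon_1\}$. By Fatou's
lemma, $\mathcal B$ is complete for the metric induced by
$\|g\|_\lambda=\sup_{t,x}e^{-\lambda t^2}|g(t,x)|$, for any $\lambda>0$.

Let $\g,\g'\in\mathcal B$. At each time,
$\|E'-E\|_{L^\infty}\lesssim\|\g'-\g\|_{L^\infty}$, and
Proposition~\ref{diff} applies with $D\lesssim1$ by \eqref{E}. Its bound also
holds for $K\g'-K\g$, by the definition of $K$. Since
$\int_1^tse^{\lambda s^2}ds\le e^{\lambda t^2}/(2\lambda)$, we obtain
\[
\|\cS(\g')-\cS(\g)\|_\lambda\lesssim\lambda^{-1}\|\g'-\g\|_\lambda,\qquad
\|G*g\|_\lambda\lesssim\lambda^{-1}\|g\|_\lambda .
\]
Also, $\|A(U')-A(U)\|_\lambda\le C_A\varepsilon_1\|\g'-\g\|_\lambda
\le\frac14\|\g'-\g\|_\lambda$. Thus $\mathcal J$ is a contraction for large
$\lambda$. Its fixed point solves \eqref{geq}, by Proposition~\ref{lin}. Since
$\rho=\g-A(U)$, Lemmas~\ref{norms} and~\ref{field} give
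$\|\rho\|_{1+a}+\|U\|_{1+a}\le C_0\tn{f_0}$. We reduce $\varepsilon$ so that
$C_0\varepsilon\le r_0$.

\textbf{Uniqueness.} Let $(f',U')$ be a solution on $[1,T]$ with $|U'|\le r_0$.
Then $U'=B*_x(\rho'+A(U'))$ and $|A(U')-A(U)|\le\frac12|U'-U|$. At each time we
therefore have $\|U'-U\|_{L^\infty}\le2\|\rho'-\rho\|_{L^\infty}$, and hence
$\|E'-E\|_{L^\infty}\lesssim\|\rho'-\rho\|_{L^\infty}$. Proposition~\ref{diff}
and Gronwall's lemma give $\rho'=\rho$. It follows that $U'=U$ and $f'=f$.
\end{proof}

\section{Lipschitz estimates of characteristics}
A field $F(t,x)$, measurable in $t\ge1$ and $C^1$ in $x$, is called
\emph{$\beta$-admissible} if
\[
t^3|F|+t^{3+a}|\nabla F|\le\beta,
\]
and \emph{admissible} if this holds with $\beta=\frac14$. By \eqref{E}, the
field $E$ is $C\|\g\|_\cX$-admissible. We fix $\varepsilon_0$ so that $E$ is
admissible whenever $\|\g\|_\cX\le\varepsilon_0$.

For $1\le s\le t$, let $\Phi^F_{s,t}(x,v)=(X_{s,t},V_{s,t})$ be the value at
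time $s$ of the characteristic of $F$ that passes through $(x,v)$ at time $t$.
For continuous $q(x,v)$, set
\[
\cP^F_{s,t}q(x)=\int_{\R^2}q\big(\Phi^F_{s,t}(x,v)\big)\,dv .
\]
Thus $\cP^0_{s,t}$ corresponds to free transport. We omit the superscript when
$F=E$. We also write $\nb_t=(\nabla_x,t^{-1}\nabla_v)$ and
\[
\|q\|_\cM=\|q\|_{L^1_{x,v}}+\|q\|_{L^1_xL^\infty_v}+\|q\|_{L^1_vL^\infty_x},
\qquad |\eta|_*=\sup_v\langle v\rangle^3\big(|\eta(v)|+|\nabla\eta(v)|\big).
\]

\begin{proposition}\label{flow}
Let $F$ be $\beta$-admissible with $\beta\le\frac14$, and let $1\le s\le t$.
\begin{itemize}
\item[(i)] $|V_{s,t}-v|\le1$, and
$|\nb_t(q\circ\Phi^F_{s,t})|\lesssim|\nb_sq|\circ\Phi^F_{s,t}$ for $q\in C^1$.
\item[(ii)] $\big\|\cP^F_{1,t}|q|\big\|_{(t)}\lesssim\|q\|_\cM$.
\item[(iii)] If $q=b(x)\eta(v)$, then
\[
\big\|\cP^F_{s,t}|q|\big\|_{(t)}\lesssim\|b\|_{(s)}|\eta|_*,\qquad
\big\|(\cP^F_{s,t}-\cP^0_{s,t})q\big\|_{(t)}
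\lesssim\beta s^{-1-a}\|b\|_{(s)}|\eta|_* .
\]
\end{itemize}
\end{proposition}

\begin{proof}
We have
\[
X_{s,t}=x-(t-s)v+\int_s^t(\sigma-s)F(\sigma,X_{\sigma,t})\,d\sigma,\qquad
V_{s,t}=v-\int_s^tF(\sigma,X_{\sigma,t})\,d\sigma,
\]
and $\int_s^\infty\sigma\|\nabla F(\sigma)\|_{L^\infty}d\sigma
\le\beta s^{-1-a}\le\frac14$. Differentiating the first equation and taking a
supremum over $[s,t]$, we find $|\nabla_xX_{\sigma,t}|\le2$ and
$|\nabla_vX_{\sigma,t}|\le2(t-s)$ for $s\le\sigma\le t$. Inserting these bounds
in the differentiated equations gives
\begin{equation}\label{lip}
\begin{gathered}
|\nabla_vX_{s,t}+(t-s)I|\le2\beta(t-s)s^{-1-a},\\
|\nabla_xV_{s,t}|\le\beta s^{-2},\qquad
|\nabla_vV_{s,t}-I|\le\beta(t-s)s^{-2}.
\end{gathered}
\end{equation}
In particular $|\nb_tX_{s,t}|\lesssim1$ and $|\nb_tV_{s,t}|\lesssim s^{-1}$.
Since also $|V_{s,t}-v|\le\frac12\beta s^{-2}$, the chain rule proves (i).

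Fix $x$ and put $u=(x-X_{s,t})/(t-s)$, with $u=v$ if $s=t$. Then
$|u-v|\le\frac12\beta s^{-2}$, and
$|\nabla_vu-I|\le2\beta s^{-1-a}\le\frac12$ by \eqref{lip}. Hence $v\mapsto u$
is a diffeomorphism of $\R^2$, and
\begin{equation}\label{straight}
\cP^F_{s,t}q(x)=\int q\big(x-(t-s)u,\,u+W\big)J\,du,\qquad
|W|\le\beta s^{-2},\quad|J-1|\lesssim\beta s^{-1-a},
\end{equation}
where $W$ and the Jacobian $J$ depend on $(s,t,x,u)$.

In (ii), the $L^1$ bound holds because the flow preserves volume. For $t\ge2$,
\eqref{straight} gives $\cP^F_{1,t}|q|\lesssim t^{-2}\|q\|_{L^1_xL^\infty_v}$.
For $t\le2$, we change variables $v\mapsto V_{1,t}$, as \eqref{lip} allows, and
get $\cP^F_{1,t}|q|\lesssim\|q\|_{L^1_vL^\infty_x}$.

For (iii), note that
$|\eta(u+W)|J\lesssim|\eta|_*\langle u\rangle^{-3}$ and
$|\eta(u+W)J-\eta(u)|\lesssim\beta s^{-1-a}|\eta|_*\langle u\rangle^{-3}$. So it
suffices to show that $\int|b(x-(t-s)u)|\langle u\rangle^{-3}du$ has
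$\|\cdot\|_{(t)}$ norm $O(\|b\|_{(s)})$. The $L^1$ bound is Fubini's theorem.
Pointwise, the integral is $O(\|b\|_{L^\infty})$, which suffices for $t\le2s$.
It is also at most $(t-s)^{-2}\|b\|_{L^1}$, which suffices for $t\ge2s$.
\end{proof}

We measure a phase-space function at time $s$ by the largest density it can
produce later:
\[
[q]_s=\sup_{F\text{ admissible}}\ \sup_{t\ge s}\
\big\|\cP^F_{s,t}|q|\big\|_{(t)} .
\]
This norm is monotone in $|q|$ and satisfies Minkowski's inequality. By
Proposition~\ref{flow},
\begin{equation}\label{basic}
[q]_1\lesssim\|q\|_\cM,\qquad
\big[b(x)\langle v\rangle^{-3}\big]_s\lesssim\|b\|_{(s)} .
\end{equation}
For a function that depends on time, $[q]_s$ means $[q(s)]_s$, and $\nb q$ means
$\nb_tq(t)$.

\begin{lemma}\label{inv}
Let $E$ be admissible, $s\le t$ and $h\in\R^2$. Then
\[
[q\circ\Phi_{s,t}]_t\le[q]_s,\qquad[q^h]_s=[q]_s,\qquad
[\delta_hq]_s\le|h|\,[\Gamma q]_s .
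\]
\end{lemma}

\begin{proof}
If $F$ is admissible, so is the field $F'$ equal to $E$ before time $t$ and to
$F$ afterwards. For $t'\ge t$ we have
$\Phi_{s,t}\circ\Phi^F_{t,t'}=\Phi^{F'}_{s,t'}$, which gives the first claim.
Next, $F^{-h}$ is admissible, and $(X,V)\mapsto(X+sh,V+h)$ maps the
characteristics of $F$ to those of $F^{-h}$. Hence
$\cP^F_{s,t}|q^h|(x)=\cP^{F^{-h}}_{s,t}|q|(x+th)$, which gives the second claim.
The third follows from $\delta_hq=\int_0^1h\cdot(\Gamma q)^{\theta h}d\theta$.
\end{proof}

\begin{lemma}\label{grad}
Let $E$ be admissible and $Lq=r$, with $q\in C^1$ and $r$, $\nabla_{x,v}r$
continuous. Suppose that $|\nb r|\lesssim\phi+t^{-1-a}|\nb q|$ with $\phi\ge0$
continuous. Then
\begin{equation}\label{ptw}
|\nb q(t)|\lesssim|\nabla_{x,v}q(1)|\circ\Phi_{1,t}
+\int_1^t\phi(s)\circ\Phi_{s,t}\,ds,
\end{equation}
and consequently
$[\nb q]_t\lesssim\|\nabla_{x,v}q(1)\|_\cM+\int_1^t[\phi]_s\,ds$.
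\end{lemma}

\begin{proof}
Apply Proposition~\ref{flow}(i) to Duhamel's formula
\begin{equation}\label{duh}
q(t)=q(1)\circ\Phi_{1,t}+\int_1^tr(s)\circ\Phi_{s,t}\,ds .
\end{equation}
This gives \eqref{ptw} with $|\nb r|$ in place of $\phi$. Since $t^{-1-a}$ is
integrable, Gronwall's lemma along each characteristic gives \eqref{ptw}. The
last bound follows from Lemma~\ref{inv} and \eqref{basic}.
\end{proof}

\section{Estimate of the initial data and reaction terms}
In this section $\beta=\|\g\|_\cX\le\varepsilon_0$. We first bound the
derivatives of $f$ that occur in $R_h$, for a smooth datum.

\begin{lemma}\label{der}
Let $Lf=-E\cdot\nabla\mu$ with $f(1)\in C^2$. Suppose that
$\beta+\|\nabla_{x,v}f(1)\|_\cM\lesssim\kappa$ and
$\|\nabla^2_{x,v}f(1)\|_\cM\lesssim\Lambda$. Then
\[
[\nabla_vf]_t\lesssim\kappa t,\qquad
[\Gamma\nabla_vf]_t\lesssim t(\Lambda+\kappa t).
\]
\end{lemma}

\begin{proof}
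By \eqref{mu}, we have $|\nb(E\cdot\nabla\mu)|\lesssim\phi_0$, where
$\phi_0=(|\nabla E|+t^{-1}|E|)\langle v\rangle^{-3}$. By \eqref{E} and
\eqref{basic}, $[\phi_0]_t\lesssim\beta t^{-1-a}$. Lemma~\ref{grad} gives
$[\nb f]_t\lesssim\kappa$, which implies the first bound.

Next let $Z=(\nabla_x,\Gamma)$, which commutes with $L_0$. Since $E$ and $f(1)$
are $C^2$ in the phase-space variables, $Zf$ is $C^1$, and
\[
L(Zf)=r:=-Z(E\cdot\nabla\mu)-ZE\cdot\nabla_vf,\qquad ZE=(\nabla E,t\nabla E).
\]
Therefore
\[
|\nb r|\lesssim\phi+t|\nabla E|\,|\nb\nabla_vf|,\qquad
\phi=\phi_0+t|\nabla^2E|\big(\langle v\rangle^{-3}+|\nabla_vf|\big).
\]
As $\nabla_v=\Gamma-t\nabla_x$, we have $|\nb\nabla_vf|\lesssim t|\nb Zf|$. So
$t|\nabla E||\nb\nabla_vf|\lesssim t^{-1-a}|\nb Zf|$ by \eqref{E}. Moreover,
$[\phi]_t\lesssim\beta t^{-a}+\beta t^{-2-a}\kappa t\lesssim\kappa$.
Lemma~\ref{grad} gives $[\nb Zf]_t\lesssim\Lambda+\kappa t$. To conclude, note
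that $|\Gamma\nabla_vf|=|\nabla_v\Gamma f|\le t|\nb Zf|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{src}]
\textbf{Step 1: the bound without differences.} By \eqref{duh}, $\cS=\cS(\g)$ is
the sum of a contribution of the datum and a reaction term:
\begin{equation}\label{S}
\cS(t)=\cP_{1,t}f_0
-\int_1^t(\cP_{s,t}-\cP^0_{s,t})\big(E(s)\cdot\nabla\mu\big)\,ds .
\end{equation}
Proposition~\ref{flow}(ii), (iii) and \eqref{E} give
$\|\cS(t)\|_{(t)}\lesssim\tn{f_0}+\beta^2$. Next, set
$m(v)=\langle v\rangle^{-3}+\sum_{i=0,1}\sup_x\mathcal D^a\nabla^i_{x,v}f_0(x,v)$.
Then
\begin{equation}\label{maj}
\|m\|_{L^1}\lesssim1,\qquad
|\nabla^i_{x,v}f_0(x,v+z)|\le(1+|z|^a)\,m(v)\quad(i=0,1).
\end{equation}
Since $|V_{s,t}-v|\le1$, dominated convergence shows that $\cS$ is continuous.

\textbf{Step 2: smoothing the datum.} Fix $0<|h|\le1$. The norm $\cM$ is
translation invariant. Shifting first in $x$ and then in $v$, we get
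\[
\|\nabla f_0(\cdot-z)-\nabla f_0\|_\cM\lesssim|z|^a\tn{f_0},\qquad z\in\R^4 .
\]
Let $\psi\ge0$ be an even mollifier on $\R^4$ at scale $|h|$. Put
$f_0^\flat=\psi*f_0$ and $f_0^\sharp=f_0-f_0^\flat$. Then
\[
f_0^\sharp=-\int\psi(z)\big(f_0(\cdot-z)-f_0+z\cdot\nabla f_0\big)dz,\qquad
\nabla^2f_0^\flat=\int\nabla\psi(z)\otimes\big(\nabla f_0(\cdot-z)-\nabla f_0\big)dz,
\]
so that
\begin{equation}\label{moll}
|h|^{-1-a}\|f_0^\sharp\|_\cM+\|\nabla f_0^\flat\|_\cM
+|h|^{1-a}\|\nabla^2f_0^\flat\|_\cM\lesssim\tn{f_0}.
\end{equation}
We have $\cS=\cP_{1,t}f_0^\sharp+\cS^\flat$, where $\cS^\flat$ is given by
\eqref{S} with datum $f_0^\flat$ and the same field $E$. By
Proposition~\ref{flow}(ii),
\[
\|\delta_h^2\cP_{1,t}f_0^\sharp\|_{(t)}\le4\|\cP_{1,t}f_0^\sharp\|_{(t)}
\lesssim|h|^{1+a}\tn{f_0}.
\]

It remains to treat $\cS^\flat$, so let $f$ now be the solution with datum
$f_0^\flat$. Put $\kappa=\tn{f_0}+\beta$. Lemma~\ref{der} applies with
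$\Lambda=\kappa|h|^{a-1}$. Together with Lemma~\ref{inv}, it gives
\begin{equation}\label{df}
[\nabla_vf]_s\lesssim\kappa s,\qquad
[\delta_{\pm h}\nabla_vf]_s\lesssim\kappa s\min\{1,|h|^a+s|h|\}.
\end{equation}

\textbf{Step 3: second differences.} Apply \eqref{duh} to the identity
\eqref{key} and integrate in $v$. Then subtract
$\delta_h^2K\g=-\int_1^t\cP^0_{s,t}\delta_h^2(E\cdot\nabla\mu)(s)\,ds$. The
result is
\begin{equation}\label{d2S}
\delta_h^2\cS^\flat(t)=\cP_{1,t}\big(\delta_h^2f(1)\big)
-\int_1^t(\cP_{s,t}-\cP^0_{s,t})\,\delta_h^2(E\cdot\nabla\mu)(s)\,ds
-\int_1^t\cP_{s,t}R_h(s)\,ds .
\end{equation}
We estimate the three terms in $\|\cdot\|_{(t)}$. The first is
$O(|h|^2\|\nabla^2f_0^\flat\|_\cM)=O(|h|^{1+a}\tn{f_0})$. For the other two,
\eqref{E} and the mean value theorem give
\begin{equation}\label{dE}
\|\delta_{\pm h}E(s)\|_{(s)}\lesssim\beta|h|s^{-a},\qquad
\|\delta_h^2E(s)\|_{(s)}\lesssim\beta|h|s^{-a}\min\{1,s|h|\}\le\beta|h|^{1+a}.
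\end{equation}

By \eqref{leib}, \eqref{mu}, \eqref{E} and \eqref{dE}, the function
$\delta_h^2(E\cdot\nabla\mu)(s)$ is a sum of eight products $b(x)\eta(v)$, each
with $\|b\|_{(s)}|\eta|_*\lesssim\beta|h|^{1+a}$. By
Proposition~\ref{flow}(iii), the second term of \eqref{d2S} is
$O(\beta^2|h|^{1+a})$.

For the third term, we put the factors involving $E$ in $L^\infty$. Since
$\|b\|_{L^\infty}\le s^{-2}\|b\|_{(s)}$, \eqref{df} and \eqref{dE} give
\[
\|\cP_{s,t}R_h(s)\|_{(t)}\le[R_h]_s
\lesssim\beta\kappa|h|\,s^{-1-a}\big(|h|^a+\min\{1,s|h|\}\big).
\]
The integral of this bound is $O(\beta\kappa|h|^{1+a})$, because
\begin{equation}\label{crit}
\int_0^\infty s^{-1-a}\min\{1,s|h|\}\,ds=\frac{|h|^a}{a(1-a)} .
\end{equation}
As $\beta\kappa\le\tn{f_0}+\beta^2$, we conclude that
$\|\delta_h^2\cS(t)\|_{(t)}\lesssim|h|^{1+a}(\tn{f_0}+\beta^2)$.
\end{proof}

\section{Proof of Propositions \ref{lin} and \ref{diff}}

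\begin{proof}[Proof of Proposition~\ref{lin}]
Taking the Fourier transform in $x$, we have
\[
\widehat{Kg}(t,\xi)=\int_1^t\widehat K(t-s,\xi)\,\widehat g(s,\xi)\,ds,\qquad
\widehat K(t,\xi)=\frac{i\xi\cdot\widehat{\nabla\mu}(t\xi)}{1+|\xi|^2}.
\]

\textbf{Step 1: a scalar Volterra equation.} Let $\omega(\sigma)=(1+|\sigma|)^4$
and $\mathcal H=\{k:\omega k\in L^2(\R)\}$. The Fourier transform
$k\mapsto\tilde k$ identifies $\mathcal H$ with $H^4(\R)$, so $\mathcal H$ is a
Banach algebra under convolution. Since
$\omega(\sigma+\sigma')\le\omega(\sigma)\omega(\sigma')$, the Cauchy--Schwarz
inequality also gives
\begin{equation}\label{CS}
\|\omega\,(k*k')\|_{L^\infty}\le\|\omega k\|_{L^2}\|\omega k'\|_{L^2}.
\end{equation}
For $\zeta\in\mathcal C$, put
$k_\zeta(\sigma)=\mathbf 1_{\sigma\ge0}\,i\zeta\cdot\widehat{\nabla\mu}(\sigma\zeta)$.
By \eqref{mu}, $|\nabla_\zeta^jk_\zeta(\sigma)|\lesssim(1+|\sigma|)^{-8}$ for
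$j\le3$. Hence $\zeta\mapsto k_\zeta$ is bounded in $C^2$, with values in
$\mathcal H$ and in $\omega^{-1}L^\infty$.

Assumption~1 at the point $(n\tau,n\zeta)$, with $n>0$, says that
$|1-\theta\tilde k_\zeta(\tau)|\ge c_0$ for $\theta=(1+n^2|\zeta|^2)^{-1}$. By
continuity this holds for all $\theta\in[0,1]$. Define $\gamma_{\theta,\zeta}$
by
\[
\tilde\gamma_{\theta,\zeta}=\frac{\tilde k_\zeta}{1-\theta\tilde k_\zeta},
\qquad\text{so that}\qquad
\gamma_{\theta,\zeta}=k_\zeta+\theta\,k_\zeta*\gamma_{\theta,\zeta}.
\]
By the chain rule, $\tilde\gamma_{\theta,\zeta}$ is uniformly bounded in $H^4$.
Thus $1-\theta\tilde k_\zeta$ has the uniformly bounded inverse
$1+\theta\tilde\gamma_{\theta,\zeta}$ in the algebra $\mathbb C\oplus H^4$.
Inversion in a Banach algebra is smooth, so
$(\theta,\zeta)\mapsto\gamma_{\theta,\zeta}\in\mathcal H$ is bounded in $C^2$.
The equation for $\gamma_{\theta,\zeta}$ and \eqref{CS} now give
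\begin{equation}\label{gam}
|\nabla^j_{\theta,\zeta}\gamma_{\theta,\zeta}(\sigma)|\lesssim(1+|\sigma|)^{-4},
\qquad j\le2 .
\end{equation}

We claim that $\gamma_{\theta,\zeta}$ vanishes for $\sigma<0$. This is true for
$\gamma_{0,\zeta}=k_\zeta$. For $|\theta'-\theta|$ below a fixed constant, the
geometric series
$\gamma_{\theta',\zeta}=\sum_{j\ge0}(\theta'-\theta)^j\gamma_{\theta,\zeta}^{*(j+1)}$
converges in $\mathcal H$. The claim therefore extends to all $\theta\in[0,1]$
in finitely many steps.

\textbf{Step 2: the kernel.} For $\xi\ne0$, let $\widehat G(\cdot,\xi)$ be the
unique continuous solution on $t\ge0$ of
\begin{equation}\label{res}
\widehat G(t,\xi)=\widehat K(t,\xi)
+\int_0^t\widehat K(t-s,\xi)\,\widehat G(s,\xi)\,ds .
\end{equation}
Write $\xi=N\zeta$ with $\zeta\in\mathcal C$, and let
$\theta=(1+N^2|\zeta|^2)^{-1}$. Then $\widehat K(t,\xi)=N\theta k_\zeta(Nt)$, so
$\widehat G(t,\xi)=N\theta\gamma_{\theta,\zeta}(Nt)$ by Step~1. Define $G_N$ by
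$\widehat{G_N}=\chi(\xi/N)\widehat G$. In the plane,
$\|b\|_{L^1}\lesssim\|\widehat b\|_{H^2}$ by the Cauchy--Schwarz inequality.
Since $|\nabla^j_\zeta\theta|\lesssim(1+N^2)^{-1}$ for $j\le2$, scaling and
\eqref{gam} yield
\begin{equation}\label{GN}
\|G_N(t)\|_{L^1}\lesssim\|\chi(\zeta)\widehat G(t,N\zeta)\|_{H^2_\zeta}
\lesssim\frac{N}{1+N^2}\,(1+Nt)^{-4}.
\end{equation}
So $G=\sum_NG_N$ satisfies $\|G(t)\|_{L^1}\lesssim1$. For $g\in\cX$, it follows
that $G*g$ is continuous and that $G*g(t)\in L^1\cap L^\infty$. The identity
$(1-K)(g+G*g)=g$ follows from \eqref{res} on the Fourier side.

\textbf{Step 3: the bound in $\cX$.} Let $\|g\|_\cX\le1$. By Lemma~\ref{norms}
and Bernstein's inequality,
\[
\|P_Ng(s)\|_{L^1}\lesssim(1+Ns)^{-1-a},\qquad
\|P_Ng(s)\|_{L^\infty}\lesssim\frac{\min\{N^2,s^{-2}\}}{(1+Ns)^{1+a}}
\lesssim N^2(1+Ns)^{-3-a}.
\]
We have $P_N(G*g)=G_N*(P_{N/2}+P_N+P_{2N})g$. For $1<\ell\le4$, splitting at
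$s=t/2$ shows that
\[
\int_0^tN\big(1+N(t-s)\big)^{-4}(1+Ns)^{-\ell}\,ds
\lesssim_\ell\min\{Nt,(Nt)^{-\ell}\}.
\]
We use this with $\ell=1+a$ and $\ell=3+a$, together with \eqref{GN}, and obtain
\[
\|P_N(G*g)(t)\|_{(t)}\lesssim\min\{Nt,(Nt)^{-1-a}\}.
\]
The right side is summable over dyadic $N$, uniformly in $t$. Hence
$\|G*g(t)\|_{(t)}\lesssim1$, and Lemma~\ref{norms} gives
$\|G*g\|_\cX\lesssim1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{diff}]
Apply \eqref{ptw} to $f$, with $\phi=t^{-3}\langle v\rangle^{-3}$. By
\eqref{maj} and $|V_{s,t}-v|\le1$, we get
\[
|\nabla_v(\mu+f)(s,y,v+z)|\lesssim_Ds\,m(v)
\qquad\text{for all }y\in\R^2,\ |z|\le D .
\]
Let $(X',V')$ be a characteristic of $E'$ through $(x,v)$ at time $t$. Along it,
$|V'-v|\le D$ and $\mu+f'$ is constant. Since $L(\mu+f)=0$,
\[
\frac{d}{ds}(f-f')(s,X',V')=(E'-E)(s,X')\cdot\nabla_v(\mu+f)(s,X',V').
\]
As $f=f'$ at time $1$, it follows that
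$|f-f'|(t,x,v)\lesssim_Dm(v)\int_1^ts\|E'(s)-E(s)\|_{L^\infty}ds$. Integration
in $v$ completes the proof.
\end{proof}

\end{document}
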